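\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\BV}{\mathfrak V_d}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp majorants for the Bargmann transform]
{Sharp majorants for the Bargmann transform on
Gelfand-Shilov and Pilipovi\'c spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toft described the Bargmann images of Gelfand-Shilov and Pilipovi\'c
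spaces by estimates that hold for some, or for every, value of a
parameter. We find the exact image for each fixed rate of decay of a
function and its Fourier transform, on the whole Pilipovi\'c scale and
in every dimension $d$. The image is given by an explicit majorant which
cannot be lowered in any direction. For Gaussian decay the upper bound
holds without any loss. This proves Vemuri's conjecture for the harmonic
oscillator in all dimensions, and gives the bound
$n^{(d-1)/4}e^{-\gamma n}$ for the Hermite projections, where both
exponents are optimal when $d\ge 2$. We also determine the images of the
Gelfand-Shilov spaces that contain no Gaussians.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%

Membership in a Fourier invariant Gelfand-Shilov space can be read off
from the decay of $f$ and $\widehat f$, from the Hermite coefficients of
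$f$, or from the growth of the Bargmann transform $\BV f$. In \cite{T},
Toft extended these spaces to the scale of Pilipovi\'c spaces
$\mathcal H_s(\rr d)$ and $\mathcal H_{0,s}(\rr d)$, and identified
their Bargmann images with weighted spaces of entire functions. (One
range of $s$ is proved in \cite{FGT}.) The parameter $s$ runs through
$\mathbf R_\flat$, which consists of the positive reals and the symbols
$\flat_\sigma$, $\sigma>0$, placed immediately below $\frac12$.
Descriptions of the new spaces by decay conditions were then found by
Toft and Gumber \cite{TG} and by Neyt, Toft and Vindas \cite{NTV1,NTV2},
who also allow more general weights.

These characterizations say that one estimate holds for some (every)
$r>0$ if and only if another one does. We determine what corresponds to
each \emph{fixed} $r$. Put $\kappa=\frac{2\sigma}{\sigma+1}$ when
$s=\flat_\sigma$, and
$$
\omega_s(t)=
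\begin{cases}
t^{1/s}, & s\ge\frac12,\\
t^{\kappa}, & s=\flat_\sigma,\\
(\log(1+t))^{\frac1{1-2s}}, & s<\frac12\text{ real},
\end{cases}
\qquad
w_{s,r}(t)=
\begin{cases}
rt^{1/s}, & s>\frac12,\\
rt^2/2, & s=\frac12,\\
t^2/2-r\omega_s(t), & s<\frac12 .
\end{cases}
$$
Here $r>0$, and $r<1$ if $s=\frac12$. Let $E_{s,r}(\rr d)$ be the
Fr\'echet space of all $f\in L^2(\rr d)$ such that
\begin{equation}\label{Edef}
|f(y)|+|\widehat f(y)|\lesssim e^{-w_{s,r}(|y|)+\ep\omega_s(|y|)}
\qquad\text{for every }\ep>0 .
\end{equation}
The union and the intersection of these spaces over $r$ are
$\mathcal H_s(\rr d)$ and $\mathcal H_{0,s}(\rr d)$.

Our main result, Theorem \ref{MainThm}, states that the Bargmann image
of $E_{s,r}(\rr d)$ consists exactly of the entire functions $F$ with
\begin{equation}\label{Adef}
|F(z)|\lesssim e^{U_{s,r}(z)+\ep\omega_s(|z|)}
\qquad\text{for every }\ep>0,
\end{equation}
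and that $U_{s,r}$ is minimal in every direction. With $z=x+i\xi$ and
$\nu(r)=\big(\frac{1-r}{1+r}\big)^{1/2}$, the majorant is
\begin{equation}\label{Udef}
U_{s,r}(z)=
\begin{cases}
\frac12|z|^2-r\big(\sqrt2\max(|x|,|\xi|)\big)^{1/s}, & s>\frac12,\\[1ex]
\displaystyle\min_{\nu\le\lambda\le1/\nu}
\tfrac\nu2\big(\lambda|x|^2+\lambda^{-1}|\xi|^2\big),\quad \nu=\nu(r),
& s=\frac12,\\[2ex]
2^{-\kappa/2}\,r\,W_\kappa(z), & s=\flat_\sigma,\\[1ex]
r\,\omega_s(|z|), & s<\frac12\text{ real},
\end{cases}
\end{equation}
where
\begin{equation}\label{Wdef}
W_\kappa(z)=\frac1\pi\int_{\mathbf R}\frac{\varrho(z,t)^\kappa}{1+t^2}\,dt,
\qquad
\varrho(z,t)^2=\sqrt{|z|^4+4t^2|x|^2|\xi|^2}-2t\scal x\xi .
\end{equation}
Toft's identities for $\mathcal H_s$ and $\mathcal H_{0,s}$ follow by
taking unions and intersections. The maximum of $W_\kappa$ on the unit
sphere is
\begin{equation}\label{Cdef}
C_{d}(\kappa)=\frac1{\cos(\pi\kappa/4)}\quad(d=1),\qquad
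C_{d}(\kappa)=\frac{\Gamma(\frac12-\frac\kappa4)}
{\sqrt\pi\,\Gamma(1-\frac\kappa4)}\quad(d\ge2).
\end{equation}
Thus the optimal constant changes between $d=1$ and $d=2$, and not
afterwards. For $\kappa=1$ the two values are $1.414\dots$ and
$1.669\dots$. The theorem also yields the optimal decay rate of the
Hermite projections $P_nf$ for every $s$, $r$ and $d$ (Corollary
\ref{CorHermite}). For real $s<\frac12$, explicit but smaller rates were
obtained by Achar, Chaurasia and Manna \cite{ACM}.

\medspace

The case $s=\frac12$ has its own literature. Suppose that
\begin{equation}\label{Hardy}
|f(y)|\le e^{-a|y|^2/2},\qquad|\widehat f(y)|\le e^{-a|y|^2/2},
\qquad a=\tanh2\gamma,\quad\gamma>0 .
\end{equation}
For $d=1$, Vemuri \cite{V} found the majorant $U_{1/2,a}$ and proved the
sharp bound $\nm{P_nf}{L^2}\lesssim n^{-1/4}e^{-\gamma n}$. He
conjectured that
\begin{equation}\label{Vemuri}
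|e^{itH}f(y)|\lesssim e^{-\tanh(\gamma)|y|^2/2},\qquad t\in\mathbf R,
\qquad H=|y|^2-\Delta .
\end{equation}
Kulikov, Oliveira and Ramos \cite{KOR}, using \cite{EKPV}, proved
\eqref{Vemuri} for $t$ outside a discrete set, and Radchenko and Ramos
\cite{RR} proved it for all $t$ when $d=1$. For $d\ge2$ the recent papers
\cite{ACM,Ch} contain partial results. As for the projections, Garg and
Thangavelu \cite{GT} obtained the bound $n^{(d-2)/4}e^{-\gamma n}$ for
$O(d)$-finite $f$, and a slower exponential rate for general $f$. In
\cite{ACM} the Hermite coefficients of a general $f$ are bounded by
$d^{|\alpha|}|\alpha|^{(d-2)/4}e^{-\gamma|\alpha|}$.

In Theorem \ref{HardyThm} we prove \eqref{Vemuri} for all $t$ and $d$,
together with
$$
\nm{P_nf}{L^2}\lesssim n^{\frac{d-1}4}e^{-\gamma n}.
$$
For $d\ge2$ the exponent $\frac{d-1}4$ cannot be lowered. So the
exponential rate in \cite{GT} extends to all $f$, while the power of $n$
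does not.

\medspace

The case $s>\frac12$ of the main theorem is elementary. For $d=1$, the
other cases rest on the Phragm\'en-Lindel\"of principle in sectors, as in
\cite{V,NTV1}. The new part is $d\ge2$. There we replace the sectors by
the curves $\zeta\mapsto u\cos\zeta+iv\sin\zeta$, $u,v\in\rr d$, which
join $\rr d$ to $i\rr d$ and pass through every point of $\cc d$.
Complexified ellipses play a similar role for extremal functions of real
convex bodies \cite{Lu}.

Section \ref{sec:prel} collects background material, and Section
\ref{sec:PL} contains the estimates along these curves. The two theorems
are proved in Sections \ref{sec:main} and \ref{sec:hardy}. In Section
\ref{sec:cons} we treat the Gelfand-Shilov spaces $\mathcal S_t^s$ with
$s<\frac12$ or $t<\frac12$, which were left aside in \cite{T}, and
tabulate the optimal constants. We deal with test functions only, and do
not sharpen the statements on distribution spaces in \cite{T}.

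%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%

Here we fix the notation, and record two pointwise estimates for the
Bargmann transform and the facts from complex analysis that we use. We
write $\scal zw=\sum z_jw_j$ and $(z,w)=\scal z{\overline w}$. The
Fourier transform is
$\widehat f(\xi)=(2\pi)^{-d/2}\int f(y)e^{-i\scal y\xi}\,dy$. As usual,
$A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means
$A\lesssim B\lesssim A$.

\subsection{Pilipovi\'c spaces}
Let $c_\alpha(f)$ be the coefficients of $f$ with respect to the Hermite
functions $h_\alpha$, and $P_nf=\sum_{|\alpha|=n}c_\alpha(f)h_\alpha$.
Then $HP_n=(2n+d)P_n$. The space $\mathcal H_s(\rr d)$
($\mathcal H_{0,s}(\rr d)$) is defined by requiring
$$
|c_\alpha(f)|\lesssim e^{-r|\alpha|^{1/(2s)}}\quad(s\text{ real}),
\qquad
|c_\alpha(f)|\lesssim r^{|\alpha|}\alpha!^{-1/(2\sigma)}
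\quad(s=\flat_\sigma)
$$
for some (every) $r>0$. Each $\omega_s$ is a power of a subadditive
function, so
\begin{equation}\label{subadd}
\omega_s(t_1+t_2)\le(1+\ep)\omega_s(t_1)+C_\ep\omega_s(t_2),\qquad\ep>0 .
\end{equation}
Moreover, $\omega_s(t)=o(t^2)$ at infinity when $s\neq\frac12$.

\subsection{The Bargmann transform}
For $f\in L^2(\rr d)$ let
$$
F(z)=\BV f(z)=\pi^{-\frac d4}\int_{\rr d}
e^{-\frac12(\scal zz+|y|^2)+\sqrt2\scal zy}f(y)\,dy .
$$
By \cite{B}, $\BV$ is unitary onto the space $A^2$ of entire functions in
$L^2(\pi^{-d}e^{-|z|^2}dxd\xi)$. It maps $h_\alpha$ to
$z^\alpha/\sqrt{\alpha!}$, and $\BV\widehat f(z)=F(-iz)$. In $A^2$,
multiplication by $z_j$ is adjoint to $\partial/\partial z_j$.

For fixed $x$, the function $\xi\mapsto F(x+i\xi)e^{\scal zz/2}$ is a
constant multiple of the Fourier transform of
$f(y)e^{-|y|^2/2+\sqrt2\scal xy}$, evaluated at $-\sqrt2\xi$. Hence
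\begin{align}
|F(x+i\xi)|&\le C_d\,e^{\frac12(|\xi|^2-|x|^2)}
\int|f(y)|e^{-\frac12|y|^2+\sqrt2\scal xy}\,dy,\label{Direct}\\
|f(y)|&\le C_d\,e^{\frac12|y|^2-\sqrt2\scal xy+\frac12|x|^2}
\int|F(x+i\xi)|e^{-\frac12|\xi|^2}\,d\xi .\label{Inverse}
\end{align}
If the last integral is finite, then $f$ is continuous and
\eqref{Inverse} holds for all $y$. We may then choose $x$ depending on
$y$.

\begin{lemma}\label{GaussLemma}
Let $0<a<1$, $\nu=\nu(a)$, $0\le\alpha,\beta<1$, and $F=\BV f$.
\begin{enumerate}
\item If $|f(y)|\le e^{-a|y|^2/2}$, then
$|F(z)|\le C_de^{(\nu^2|x|^2+|\xi|^2)/2}$.
\item $\iint|F(z)|^2e^{-\nu^2|x|^2-|\xi|^2}dxd\xi\le
C_d\int|f(y)|^2e^{a|y|^2}dy$.
\item If $|F(z)|\le e^{(\alpha|x|^2+\beta|\xi|^2)/2}$, then
$|f(y)|\le C_d(1-\beta)^{-d/2}e^{-\frac{1-\alpha}{1+\alpha}|y|^2/2}$.
\end{enumerate}
The same holds with $\widehat f$ in place of $f$ and the roles of $x$
and $\xi$ exchanged.
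\end{lemma}

\begin{proof}
Note that $1+\nu^2=2/(1+a)$. For (1), evaluate the Gaussian integral in
\eqref{Direct}. For (2), use Plancherel's formula in $\xi$ and then
integrate in $x$. For (3), take $x=\sqrt2y/(1+\alpha)$ in
\eqref{Inverse}. The last assertion follows from
$\BV\widehat f(z)=F(-iz)$.
\end{proof}

\subsection{Two facts from complex analysis}\label{subsec:CA}
Points in vertical strips are written $\zeta=\vartheta+i\tau$. The
Phragm\'en-Lindel\"of principle is used in the following form. Let $\phi$
be upper semi-continuous on a closed vertical strip of width $L$ and
subharmonic inside. If $\phi\le0$ on the boundary and
$\phi\le\ep e^{\pi|\tau|/L}+C_\ep$ for every $\ep>0$, then $\phi\le0$.

Let $S$ be the strip $0\le\vartheta\le\frac\pi2$. It follows that a
continuous function on $S$ which is harmonic inside and is
$O(e^{\kappa|\tau|})$, $\kappa<2$, equals the Poisson integral of its
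boundary values. If these values are $g(\tau)$ on both boundary lines,
then the Poisson integral at a real point $\vartheta$ is
\begin{equation}\label{Poisson}
\frac2\pi\int_{\mathbf R}g(\tau)
\frac{\sin2\vartheta\cosh2\tau}{\sinh^22\tau+\sin^22\vartheta}\,d\tau
=\frac1\pi\int_{\mathbf R}g(\tau)\frac{dt}{1+t^2},
\qquad\sinh2\tau=t\sin2\vartheta .
\end{equation}

We also use Martineau's theorem \cite{M}; see also \cite{LG}. If $U$ is
plurisubharmonic on $\cc d$ and positively homogeneous of degree
$\kappa>0$, then there is an entire $F$ with $|F(z)|\lesssim
e^{C|z|^\kappa}$ such that $U$ is the upper semi-continuous
regularization of $\limsup_{t\to\infty}t^{-\kappa}\log|F(tz)|$. If $U$ is
continuous, then Hartogs' lemma gives
$|F(z)|\lesssim e^{U(z)+\ep|z|^\kappa}$ for every $\ep>0$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Phragm\'en-Lindel\"of estimates along complex ellipses}
\label{sec:PL}
%%%%%%%%%%%%%%%%%%%%%%%

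The decay of $f$ controls $\BV f$ well near $\rr d$, and the decay of
$\widehat f$ does so near $i\rr d$. This section shows how to carry such
bounds to all of $\cc d$, and that $W_\kappa$ is plurisubharmonic.

For $u,v\in\rr d$ let
$$
Z(\zeta)=u\cos\zeta+iv\sin\zeta,\qquad
q(\zeta)=\tfrac14(|u|^2+|v|^2)\sin2\zeta-\tfrac i2\scal uv\cos2\zeta .
$$
Put $u_\tau=u\cosh\tau-v\sinh\tau$ and $v_\tau=v\cosh\tau-u\sinh\tau$.
The map $(u,v)\mapsto(u_\tau,v_\tau)$ has determinant $1$, and the
addition formulas give
\begin{gather}
Z(\vartheta+i\tau)=u_\tau\cos\vartheta+iv_\tau\sin\vartheta,
\label{Zform}\\
\begin{aligned}
|u_\tau|^2-|v_\tau|^2&=|u|^2-|v|^2,\\
|u_\tau|^2+|v_\tau|^2&=(|u|^2+|v|^2)\cosh2\tau-2\scal uv\sinh2\tau .
\end{aligned}\label{uvform}
\end{gather}
In particular, $Z$ maps the two boundary lines of $S$ into $\rr d$ and
$i\rr d$. Also,
$\re q(\vartheta+i\tau)=\frac14(|u_\tau|^2+|v_\tau|^2)\sin2\vartheta$.
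For $0<\vartheta<\frac\pi2$ this means that
\begin{equation}\label{qform}
\re q(\zeta)=\tfrac12\big(\lambda|x|^2+\lambda^{-1}|\xi|^2\big),
\qquad\text{where}\quad x+i\xi=Z(\zeta),\quad\lambda=\tan\vartheta .
\end{equation}

\begin{prop}\label{GaussPL}
Let $0<\nu<1$ and let $F$ be entire. If
$$
|F(x+i\xi)|\le e^{\frac\nu2(\lambda|x|^2+\lambda^{-1}|\xi|^2)},
\qquad x,\xi\in\rr d,
$$
holds for $\lambda=\nu$ and for $\lambda=1/\nu$, then it holds for all
$\lambda\in[\nu,1/\nu]$.
\end{prop}

\begin{proof}
Let $\theta=\arctan\nu$, and for $u,v\in\rr d$ consider
\begin{equation}\label{Gdef}
G(\zeta)=F(Z(\zeta))e^{-\nu q(\zeta)},\qquad
\theta\le\vartheta\le\tfrac\pi2-\theta .
\end{equation}
By \eqref{qform}, $|G|\le1$ on both boundary lines. Inside we have
$\log|G|\le Ce^{2|\tau|}$, and the width of the strip is less than
$\frac\pi2$. Hence $|G|\le1$ in the strip. Now take
$\zeta=\vartheta=\arctan\lambda$, $u=x/\cos\vartheta$ and
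$v=\xi/\sin\vartheta$, and use \eqref{qform} again.
\end{proof}

\begin{prop}\label{PL}
Let $\omega\ge0$ be continuous on $[0,\infty)$, with
$\omega(t)=O(t^\kappa)$ at infinity for some $\kappa<2$. Let $\Phi$ be
plurisubharmonic on $\cc d$, with $\Phi(z)\le\ep|z|^2+C_\ep$ for every
$\ep>0$. If $\Phi(z)\le\omega(|z|)$ on $\rr d\cup i\rr d$, then
$$
\Phi(z)\le\frac1\pi\int_{\mathbf R}\frac{\omega(\varrho(z,t))}{1+t^2}\,dt,
\qquad z\in\cc d .
$$
\end{prop}

\begin{proof}
If $x=0$ or $\xi=0$, then $\varrho(z,t)=|z|$ and there is nothing to
prove. Otherwise let
\begin{equation}\label{uvchoice}
u=\frac{|z|}{|x|}\,x,\qquad v=\frac{|z|}{|\xi|}\,\xi,\qquad
\vartheta=\arctan\frac{|\xi|}{|x|},
\end{equation}
so that $Z(\vartheta)=z$. By \eqref{Zform} and \eqref{uvform}, on both
boundary lines of $S$ we have
$$
|Z|^2=|u_\tau|^2=|z|^2\cosh2\tau-\scal uv\sinh2\tau .
$$
Since $|z|^2\sin2\vartheta=2|x||\xi|$, this equals $\varrho(z,t)^2$ when
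$\sinh2\tau=t\sin2\vartheta$. Let $h\ge0$ be the Poisson integral of the
boundary values $\omega(|u_\tau|)$. The Phragm\'en-Lindel\"of principle
gives $\Phi\circ Z-h\le0$ in $S$, and $h(\vartheta)$ is the asserted
integral by \eqref{Poisson}.
\end{proof}

\begin{prop}\label{Wprop}
Let $0<\kappa<2$.
\begin{enumerate}
\item $W_\kappa$ is continuous, positively homogeneous of degree
$\kappa$, and invariant under $z\mapsto iz$ and under real orthogonal
maps. It equals $|z|^\kappa$ on $\rr d\cup i\rr d$.
\item $|z|^\kappa\le W_\kappa(z)\le C_d(\kappa)|z|^\kappa$, and the
upper bound is attained for some $z\neq0$.
\item $W_\kappa$ is plurisubharmonic.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear from \eqref{Wdef} and dominated convergence.

(2) The lower bound follows from $\varrho(z,t)\varrho(z,-t)\ge|z|^2$ and
the inequality between the arithmetic and geometric means. Pairing $t$
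with $-t$ and using the concavity of $p\mapsto p^{\kappa/2}$, we get
$$
W_\kappa(z)\le\frac1\pi\int
\frac{(|z|^4+4t^2|x|^2|\xi|^2)^{\kappa/4}}{1+t^2}\,dt
\le\frac{|z|^\kappa}\pi\int(1+t^2)^{\frac\kappa4-1}dt .
$$
Equality holds if $\scal x\xi=0$ and $|x|=|\xi|$. This gives the value
of $C_d(\kappa)$ for $d\ge2$. If $d=1$, then \eqref{uvchoice} gives
$Z(\zeta)=\pm|z|e^{\pm i\zeta}$. The boundary values of $|Z|^\kappa$ are
$|z|^\kappa e^{\mp\kappa\tau}$, and their Poisson integral at $\vartheta$
is $|z|^\kappa\cos(\kappa(\vartheta-\frac\pi4))/\cos\frac{\pi\kappa}4$.
This gives $C_1(\kappa)$.

(3) We may assume $d\ge2$, since the case $d=1$ follows by restriction.
We shall construct a plurisubharmonic $\Phi\le W_\kappa$ that agrees with
$W_\kappa$ along one of the curves $Z$. The construction uses a
superposition of Green functions, a device known from weighted potential
theory \cite{ST}.

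Let $p=\kappa/2$ and $I=\{w\in\mathbf R\,;\,|w|\ge1\}$, and put
$$
\psi(w)=\log\max_\pm\Big|\frac{1\pm\sqrt{1-w^2}}2\Big| .
$$
This function is continuous and subharmonic on $\mathbf C$, and harmonic
outside $I$. It is $O(|w|^2)$ at $0$ and $O(\log|w|)$ at infinity. The
product of the two numbers under the maximum is $|w|^2/4$. Hence
$\psi(w)\ge\log|w/2|$, with equality on $I$.

The function $\Psi(w)=\int_0^\infty\psi(w/t)t^{p-1}dt$ is continuous,
homogeneous of degree $p$, harmonic outside $\mathbf R$, and invariant
under $w\mapsto-\overline w$. In the upper half-plane it is therefore a
multiple of $|w|^p\cos(p(\arg w-\frac\pi2))$. The multiple is positive,
because $\psi(it)>0$ for $t>0$. So there is a $\beta>0$ with
$\beta\Psi(w)=|w|^p$ on $\mathbf R$. Let
$$
V(w)=\beta\int_1^\infty\psi(w/t)t^{p-1}dt+\frac\beta{p^2}-\frac\beta p\log2 .
$$
Then $V$ is continuous and subharmonic, it is harmonic outside $I$, and
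$|V(w)|\lesssim1+|w|^p$. Using $\psi(w/t)\ge\log|w/(2t)|$ for $0<t<1$, we
obtain
\begin{equation}\label{Vest}
V(w)+\frac\beta p\log|w|\le|w|^p,\qquad w\in\mathbf R,
\qquad\text{with equality on }I .
\end{equation}
Now put
$$
\Phi(z)=V(\scal zz)+\frac{2\beta}p\log|z_1+iz_2| .
$$
On $\rr d\cup i\rr d$ we have $\scal zz=\pm|z|^2$ and
$|z_1+iz_2|\le|z|$, so $\Phi(z)\le|z|^\kappa$ there. By Proposition
\ref{PL}, $\Phi\le W_\kappa$ on $\cc d$.

Let $Z_0(\zeta)=(\cos\zeta,-i\sin\zeta,0,\dots,0)$, which is the curve
with $u=e_1$ and $v=-e_2$. Along it, $z_1+iz_2=\sqrt2\cos(\zeta-\frac\pi4)$
has no zeros in $S$. Also, $\scal zz=\cos2\zeta$ maps the interior of $S$
into $\mathbf C\setminus I$ and the boundary into $I$. Hence
$\Phi\circ Z_0$ is harmonic inside $S$ and is $O(e^{\kappa|\tau|})$. By
the equality in \eqref{Vest}, its boundary values are $|Z_0|^\kappa$.

Thus $\Phi\circ Z_0$ is the Poisson integral of $|Z_0|^\kappa$. The
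translate $Z_0(\cdo+i\tau)$ is the curve of the pair $(u_\tau,v_\tau)$,
and $|u_\tau|=|v_\tau|$. So it is the curve \eqref{uvchoice} attached to
the point $Z_0(\vartheta+i\tau)$. The proof of Proposition \ref{PL} now
shows that $\Phi\circ Z_0=W_\kappa\circ Z_0$ in $S$.

The cosine of the angle between $u_\tau$ and $v_\tau$ is $-\tanh2\tau$.
Therefore every $z$ with linearly independent $x$ and $\xi$ has the form
$RO\,Z_0(\zeta)$ with $R>0$, $O\in O(d)$ and $\zeta\in S$. It follows
that
$$
\sup_{R>0,\ O\in O(d)}R^\kappa\Phi(O^{-1}z/R)\le W_\kappa(z),
$$
with equality on a dense set. Since $W_\kappa$ is continuous, it is the
upper semi-continuous regularization of this supremum of
plurisubharmonic functions. This proves (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The image of $E_{s,r}(\rr d)$ under the Bargmann transform}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the main result. The entire functions satisfying
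\eqref{Adef} form a Fr\'echet space under the corresponding weighted
supremum norms.

\begin{thm}\label{MainThm}
Let $d\ge1$, $s\in\mathbf R_\flat$ and $r>0$, with $r<1$ if $s=\frac12$.
Let $U_{s,r}$ be given by \eqref{Udef}.
\begin{enumerate}
\item $\BV$ is a homeomorphism from $E_{s,r}(\rr d)$ onto the space of
entire functions that satisfy \eqref{Adef}.
\item For each $z_0\in\cc d\setminus0$ there is an $f\in E_{s,r}(\rr d)$
such that
$$
|\BV f(z)|\,e^{-U_{s,r}(z)+\ep\omega_s(|z|)}
$$
is unbounded in every conic neighbourhood of $z_0$, for every $\ep>0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)}]
Write $U=U_{s,r}$. A function $F$ satisfying \eqref{Adef} belongs to
$A^2$, so it is the Bargmann transform of some $f\in L^2$. Since
$U(iz)=U(z)$, it is enough to estimate $f$ in the converse direction. In
all estimates below, the constant is bounded by a multiple of one
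seminorm of the given function. This gives the continuity in both
directions.

\emph{The case $s>\frac12$.} We can write \eqref{Direct} as
$$
|F(z)|\le C_de^{|z|^2/2}\int|f(y)|e^{-|y-\sqrt2x|^2/2}\,dy .
$$
By \eqref{Edef} and \eqref{subadd}, the integral is
$\lesssim e^{-(r-\ep)|\sqrt2x|^{1/s}}$ for every $\ep>0$. The estimate
for $\widehat f$ gives the same bound with $\xi$ in place of $x$, and
\eqref{Adef} follows. Conversely, \eqref{Inverse} with $x=y/\sqrt2$ gives
$$
|f(y)|\lesssim\int e^{-(r-\ep)\max(|y|,\sqrt2|\xi|)^{1/s}}d\xi
\lesssim e^{-(r-2\ep)|y|^{1/s}} .
$$

\emph{The case $s=\frac12$.} If $f$ satisfies \eqref{Hardy}, then Lemma
\ref{GaussLemma} (1) and Proposition \ref{GaussPL} give
\begin{equation}\label{NoLoss}
|F(z)|\le C_de^{U_{1/2,a}(z)}\le C_de^{\nu(a)|z|^2/2} .
\end{equation}
An element of $E_{1/2,r}$ satisfies \eqref{Hardy}, up to a constant, for
every $a<r$. As $a\to r$, $U_{1/2,a}\to U_{1/2,r}$ uniformly on the unit
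sphere, and \eqref{Adef} follows. Conversely, let $\nu=\nu(r)$, take
$\lambda>\nu$ close to $\nu$, and then take $\ep$ small. Lemma
\ref{GaussLemma} (3) applies with $\alpha=\nu\lambda+2\ep$ and
$\beta=\nu/\lambda+2\ep<1$. The number $\frac{1-\alpha}{1+\alpha}$ can be
made arbitrarily close to $\frac{1-\nu^2}{1+\nu^2}=r$.

\emph{The case $s<\frac12$, real or not.} Let $f\in E_{s,r}$ and $r'>r$.
Since $-|y|^2+\sqrt2\scal xy=\frac12|x|^2-|y-x/\sqrt2|^2$, it follows
from \eqref{Direct} and \eqref{subadd} that
$$
|F(z)|\le Ce^{r'\omega_s(|z|/\sqrt2)}
$$
on $\rr d$. The estimate for $\widehat f$ gives the same on $i\rr d$.
Moreover, $f$ satisfies \eqref{Hardy}, up to a constant, for every $a<1$.
So $|F(z)|\lesssim e^{\ep|z|^2}$ for every $\ep>0$, by \eqref{NoLoss}.
Proposition \ref{PL}, applied to $\log|F/C|$, gives
$$
\log|F(z)|\le\log C+\frac{r'}\pi\int
\frac{\omega_s(\varrho(z,t)/\sqrt2)}{1+t^2}\,dt .
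$$
For $s=\flat_\sigma$ the last term is $2^{-\kappa/2}r'W_\kappa(z)$. For
real $s$ we use $\varrho(z,t)\le|z|(1+2|t|)$, which gives
$\omega_s(\varrho(z,t))\le(1+\ep)\omega_s(|z|)+C_\ep\omega_s(2|t|)$. In
both cases \eqref{Adef} follows.

Conversely, let $r'>r$. For $\ep$ small enough we have
$$
U(z)+\ep\omega_s(|z|)\le r'\omega_s(|x|/\sqrt2)+\tfrac14|\xi|^2+C .
$$
For real $s$ this follows from \eqref{subadd}. For $s=\flat_\sigma$ it
follows from Proposition \ref{Wprop} (1), which implies
$W_\kappa(z)\le(1+\delta)|x|^\kappa+C_\delta|\xi|^\kappa$ for every
$\delta>0$. Now \eqref{Inverse} with $x=\sqrt2y$ gives
$|f(y)|\lesssim e^{-|y|^2/2+r'\omega_s(|y|)}$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
By (1), we may construct either $f$ or $F=\BV f$. Assume that $|z_0|=1$.

For $s>\frac12$ let $z_j=jz_0$, $c_j=e^{U(z_j)-|z_j|^2/2}$ and
$$
F(z)=\sum_{j\ge1}c_je^{(z,z_j)-|z_j|^2/2} .
$$
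All terms are positive at $z_j$, so $F(z_j)\ge e^{U(z_j)}$. On the other
hand, $|F(z)|\le e^{|z|^2/2}\sum c_je^{-|z-z_j|^2/2}$. By \eqref{subadd},
$$
c_je^{-|z-z_j|^2/4}\lesssim e^{U(z)-|z|^2/2+\ep|z|^{1/s}}
$$
uniformly in $j$. As $\sum_je^{-|z-z_j|^2/4}$ is bounded, \eqref{Adef}
holds.

For $s=\frac12$ let $\nu=\nu(r)$ and $z_0=x+i\xi$. By the Fourier
invariance we may assume $|\xi|\le|x|$. Choose a real symmetric
orthogonal matrix $R$ with $|\xi|Rx=|x|\xi$. For $0\le k\le\sqrt{1-r^2}$
let $f(y)=e^{-\scal{(r+ikR)y}y/2}$. Then $f\in E_{1/2,r}$, because
$\re(r+ikR)^{-1}=r/(r^2+k^2)\ge r$. Its Bargmann transform is
$$
F(z)=Ce^{\scal{(1+r+ikR)^{-1}z}z-\scal zz/2},\qquad C\neq0 .
$$
If $|\xi|\ge\nu|x|$, take $k=\sqrt{1-r^2}$. Then
$F(z)=Ce^{-i\nu\scal{Rz}z/2}$, and the exponent has real part
$\nu|x||\xi|=U(z_0)$ at $z_0$. If $|\xi|<\nu|x|$, take
$k=(1+r)|\xi|/|x|$. Then $(1+r+ikR)^{-1}z_0=x/(1+r)$, and the real part
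at $z_0$ is $\frac12(\nu^2|x|^2+|\xi|^2)=U(z_0)$. In both cases
$|F|=|C|e^U$ on the ray through $z_0$.

For $s=\flat_\sigma$, $U$ is continuous, homogeneous and
plurisubharmonic by Proposition \ref{Wprop}. The function $F$ given by
Martineau's theorem satisfies \eqref{Adef}. A bound
$|F|\lesssim e^{U-\ep|z|^\kappa}$ in an open cone would make its
regularized indicator smaller than $U$ there, which is impossible.

For real $s<\frac12$ let $c_n=\inf_{t>0}t^{-n}e^{r\omega_s(t)}$ and
$F(z)=\sum_{n\ge1}c_n(z,z_0)^n$. Then $|F(z)|\le e^{r\omega_s(2|z|)}$,
which implies \eqref{Adef}. The infimum is attained at points
$t_n\to\infty$, and $F(t_nz_0)\ge c_nt_n^n=e^{r\omega_s(t_n)}$.
\end{proof}

\begin{rem}
For $s,t>\frac12$, the first case of the proof also covers the decay
rates $r_1|y|^{1/t}$ for $f$ and $r_2|y|^{1/s}$ for $\widehat f$. The
majorant is then
$\frac12|z|^2-\max(r_1|\sqrt2x|^{1/t},r_2|\sqrt2\xi|^{1/s})$, and the
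error term is $\ep(|x|^{1/t}+|\xi|^{1/s})$. This refines the description
of the images of $\mathcal S^s_t$ and $\Sigma^s_t$ in \cite{T} in the
same way.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Endpoint estimates for Gaussian decay}\label{sec:hardy}
%%%%%%%%%%%%%%%%%%%%%%%

For $s=\frac12$ the estimate \eqref{NoLoss} contains no $\ep$. We use
this to prove Vemuri's conjecture, and then refine the argument to find
the correct power of $n$ for the Hermite projections. Note that
$\nu(a)=e^{-2\gamma}$ when $a=\tanh2\gamma$.

\begin{thm}\label{HardyThm}
Let $d\ge1$ and $\gamma>0$. There are constants $C,c>0$, depending only
on $d$ and $\gamma$, with the following properties.
\begin{enumerate}
\item If $f$ satisfies \eqref{Hardy}, then
$|e^{itH}f(y)|\le Ce^{-\tanh(\gamma)|y|^2/2}$ for all $t\in\mathbf R$
and $y\in\rr d$.
\item If $f$ satisfies \eqref{Hardy}, then
$\nm{P_nf}{L^2}\le Cn^{\frac{d-1}4}e^{-\gamma n}$ for all $n\ge1$.
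\item Let $d\ge2$. For every large $n$ there is an $f$ satisfying
\eqref{Hardy} such that
$$
\nm{P_nf}{L^2}\ge c\,\delta_n\,n^{\frac{d-1}4}e^{-\gamma n},
$$
where $\delta_n=1$ if $d$ is even, and $\delta_n=(\log n)^{-1/2}$ if $d$
is odd.
\end{enumerate}
\end{thm}

By (3) and the Banach-Steinhaus theorem, if $d\ge2$ and
$p<\frac{d-1}4$, then a single $f$ satisfying \eqref{Hardy} violates the
bound $O(n^pe^{-\gamma n})$. The proof of the theorem rests on three
lemmas. Let $L=\sum_j\partial_{z_j}^2+\scal zz$.

\begin{lemma}\label{L2Lemma}
Let $f$ satisfy \eqref{Hardy}, let $a/2\le b<a$, and put
$F_b(z)=\BV f(\nu(b)^{-1/2}z)$. Then
$$
\nm{F_b}{A^2}+\nm{LF_b}{A^2}\le CN_b,\qquad
N_b=\nm{fe^{b|\cdo|^2/2}}{L^2}+\nm{\widehat fe^{b|\cdo|^2/2}}{L^2},
$$
where $C$ depends only on $a$ and $d$.
\end{lemma}

\begin{proof}
By \eqref{NoLoss}, $|F_b(z)|\lesssim e^{c|z|^2/2}$ with
$c=\nu(a)/\nu(b)<1$. So all derivatives of $F_b$, multiplied by
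polynomials, belong to $A^2$.

Define $G$ by \eqref{Gdef}, with $F=\BV f$ and $\nu=\nu(b)$. For each
$(u,v)$, $G$ is bounded in the strip, by the proof of Proposition
\ref{GaussPL}. Fix $\zeta$ on one of the two boundary lines. By
\eqref{Zform}, the Jacobian of $(u,v)\mapsto Z(\zeta)$ is
$(\sin\theta\cos\theta)^d$. Hence \eqref{qform} and Lemma
\ref{GaussLemma} (2) give
$$
\nm{G(\zeta)}{L^2(du\,dv)}\le CN_b .
$$
Apply Cauchy's formula over the two lines to
$G(\zeta)e^{(\zeta-\pi/4)^2}$, and then use Minkowski's inequality. This
gives the same bound for $G(\frac\pi4)$ and $G'(\frac\pi4)$.

We have $Z'(\frac\pi4)=-\overline{Z(\frac\pi4)}$ and
$q'(\frac\pi4)=i\scal uv$. With $w=(\nu/2)^{1/2}(u+iv)$ it follows that
$G(\frac\pi4)=F_b(w)e^{-|w|^2/2}$ and
$$
G'(\tfrac\pi4)=-\Big(\scal{\overline w}{\nabla F_b(w)}
+\tfrac12\big(\scal ww-\scal{\overline w}{\overline w}\big)F_b(w)\Big)
e^{-|w|^2/2} .
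$$
The orthogonal projection onto $A^2$ replaces multiplication by
$\overline w_j$ by $\partial_{w_j}$. So it maps the expression in the
large parentheses to $\frac12LF_b$, and the lemma follows.
\end{proof}

\begin{lemma}\label{JacobiLemma}
Let $K\in A^2$ satisfy $LK\in A^2$, and let $K_n$ be the homogeneous part
of $K$ of degree $n$. Then, with an absolute constant $C$,
$$
(n+1)^{1/4}\nm{K_n}{A^2}\le C\big(\nm K{A^2}+\nm{LK}{A^2}\big) .
$$
\end{lemma}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$, and put
$m=\ell+\frac d2$. Then
$$
\sum_j\partial_{z_j}^2\big(\scal zz^{k+1}Y\big)=b_k^2\scal zz^kY,
\qquad b_k^2=4(k+1)(k+m) .
$$
Let $Y$ run through a basis of homogeneous harmonic polynomials which is
orthonormal in $A^2$. The two terms of $L$ are adjoint to each other.
Hence the normalized polynomials $\scal zz^kY$, $k\ge0$, form an
orthonormal basis of $A^2$. For fixed $Y$, the coefficients $g_k$ of $K$
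and $h_k$ of $LK$ satisfy
$$
h_{k+1}=b_kg_k+b_{k+1}g_{k+2} .
$$
Define $\beta_k>0$ by
$$
\beta_k^2=\frac{\Gamma(\frac k2+1)\Gamma(\frac{k+m+1}2)}
{\Gamma(\frac{k+1}2)\Gamma(\frac{k+m}2)} .
$$
Then $\beta_{k+2}/\beta_k=b_{k+1}/b_k$. Since $m\ge\frac12$, we have
$\beta_k^2\asymp b_k$ with absolute constants. Therefore
$\beta_k|g_k|\le\beta_{k+2}|g_{k+2}|+Cb_k^{-1/2}|h_{k+1}|$.

Let $N=\lceil k+m\rceil$, and choose $0\le j<N$ with
$|g_{k+2j}|^2\le\nm g{\ell^2}^2/N$. Iterating $j$ times and using the
Cauchy-Schwarz inequality, we get
$$
b_k|g_k|^2\lesssim\frac{b_{k+2j}}N\nm g{\ell^2}^2
+\nm h{\ell^2}^2\sum_{i=0}^{N-1}\frac1{b_{k+2i}} .
$$
Here $b_{k+2j}\le6N$. The sum is bounded, because
$b_{k+2i}\ge2\sqrt{(2i+1)(k+m)}$. If $2k+\ell=n$, then $b_k^2\ge2(n+1)$.
Summing over $Y$ proves the lemma.
\end{proof}

\begin{lemma}\label{BesselLemma}
For large $\mu$ and all $t>0$, the Bessel function $J=J_\mu$ satisfies
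$$
t^{\frac12-\frac d4}\big(|t-\mu||J(t)|+t|J'(t)|\big)
\le C_d\,\mu^{1-\frac d4}(1+t/\mu) .
$$
\end{lemma}

\begin{proof}
The function $y=\sqrt t\,J$ solves $y''+Qy=0$, where
$Q=1-(\mu^2-\frac14)t^{-2}$ is increasing. Hence $(y')^2+Qy^2$ increases,
and its limit at infinity is $2/\pi$. For $t\ge\mu$ this gives
$(t^2-\mu^2)J^2\le t$ and $|y'|\le1$. Since $|J|\le1$, we obtain
$|t-\mu||J|+t|J'|\lesssim\sqrt t$, which is enough for $t\ge\mu$.

On $(0,\mu]$, both $J$ and $J'$ are positive \cite[\S15.3]{W}. The
function $(tJ')^2+(t^2-\mu^2)J^2$ vanishes at $0$ and has derivative
$2tJ^2$. Hence $(\mu-t)J\le tJ'$, and it remains to estimate $tJ'$. As
$(tJ')'=(\mu^2-t^2)J/t\ge0$, we have $tJ'\le\mu J'(\mu)\lesssim\sqrt\mu$.
This settles $\mu/2\le t\le\mu$. For $t\le\mu/2$ we use
$$
tJ'=\mu J_\mu-tJ_{\mu+1}\le\mu J_\mu\le
\frac{\mu(t/2)^\mu}{\Gamma(\mu+1)}\le\mu\Big(\frac{et}{2\mu}\Big)^\mu .
$$
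After multiplication by $t^{1/2-d/4}$, the right-hand side increases with
$t$, and it is exponentially small in $\mu$ at $t=\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HardyThm}]
Let $\nu=\nu(a)=e^{-2\gamma}$.

(1) We have $\BV(e^{itH}f)(z)=e^{idt}\,\BV f(e^{2it}z)$. By
\eqref{NoLoss}, this is bounded by $C_de^{\nu|z|^2/2}$. Now apply Lemma
\ref{GaussLemma} (3) with $\alpha=\beta=\nu$, and note that
$\frac{1-\nu}{1+\nu}=\tanh\gamma$.

(2) Take $b=a(1-\frac1{2n})$. Then $N_b\lesssim n^{d/4}$ and
$\nu(b)^{n/2}\lesssim\nu^{n/2}$. The homogeneous part of $F_b$ of degree
$n$ is $\nu(b)^{-n/2}\BV(P_nf)$. Lemmas \ref{L2Lemma} and
\ref{JacobiLemma} give
$\nm{P_nf}{L^2}\lesssim n^{-1/4}n^{d/4}\nu^{n/2}$.

(3) There are spherical harmonics $Y\neq0$ of degree $n$ on $S^{d-1}$
with $\nm Y{L^2}\gtrsim\delta_n\nm Y{L^\infty}$. For even $d$ we take the
holomorphic homogeneous polynomials on $\cc{d/2}$ of Ryll and Wojtaszczyk
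\cite{RW}. For odd $d$, a random harmonic has this property \cite{BL}.
Put
$$
b=a+\tfrac1n,\qquad k=\sqrt{1-b^2},\qquad\mu=\tfrac12(n+\tfrac d2-1),
\qquad\rho=|y|,\qquad t=k\rho^2/2,
$$
and
$$
g(y)=Y(y/\rho)\rho^{1-\frac d2}J_\mu(t),\qquad f_0=e^{-b\rho^2/2}g .
$$
The function $g$ is a solid harmonic times an entire function of
$\rho^2$, and $f_0$ is a Schwartz function. We use two integrals from
\cite[6.644 and 6.623.1]{GR}, the first one in the case $b^2+k^2=1$:
\begin{align}
\int_0^\infty e^{-b\rho^2/2}J_\mu(k\rho^2/2)J_{2\mu}(\rho\eta)\rho\,d\rho
&=e^{-b\eta^2/2}J_\mu(k\eta^2/2),\label{Int1}\\
\int_0^\infty e^{-p\tau}J_\mu(k\tau)\tau^\mu\,d\tau
&=\frac{(2k)^\mu\Gamma(\mu+\frac12)}{\sqrt\pi\,(p^2+k^2)^{\mu+\frac12}},
\qquad p>0 .\label{Int2}
\end{align}
By \eqref{Int1} and the Hecke-Bochner formula,
$\widehat f_0=(-i)^nf_0$. Let $f=(H-4k\mu-2b)f_0$, so that also
$\widehat f=(-i)^nf$. Bessel's equation gives $-\Delta g=k^2\rho^2g$.
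Hence
$$
Hf_0=e^{-b\rho^2/2}(2k^2\rho^2+2b\rho\partial_\rho+bd)g,
$$
and therefore
$$
f(y)=4Y(y/\rho)\rho^{1-\frac d2}e^{-b\rho^2/2}
\big(k(t-\mu)J_\mu(t)+btJ_\mu'(t)\big) .
$$
The factor $e^{-(b-a)\rho^2/2}=e^{-t/(kn)}$ absorbs the factor $1+t/\mu$
in Lemma \ref{BesselLemma}. Thus
\begin{equation}\label{fUpper}
|f(y)|=|\widehat f(y)|\lesssim n^{1-\frac d4}\nm Y{L^\infty}e^{-a|y|^2/2} .
\end{equation}

The function $\varphi(y)=Y(y/\rho)\rho^ne^{-\rho^2/2}$ lies in the range
of $P_n$, and $\nm\varphi{L^2}^2=\frac12\Gamma(2\mu+1)\nm Y{L^2}^2$. We
apply \eqref{Int2} with $p=1+b$, for which $p^2+k^2=2p$ and
$k/p=\nu(b)$. This gives
$$
(f_0,\varphi)_{L^2}=
\frac{2^\mu\nu(b)^\mu\Gamma(\mu+\frac12)}{\sqrt{2\pi(1+b)}}\nm Y{L^2}^2 .
$$
By the duplication formula,
$\nm{P_nf_0}{L^2}\gtrsim n^{-1/4}\nu^{n/2}\nm Y{L^2}$. Finally,
$2n+d=4\mu+2$, so $P_nf=(4\mu(1-k)+2-2b)P_nf_0$. Hence
$$
\nm{P_nf}{L^2}\gtrsim n^{3/4}\nu^{n/2}\nm Y{L^2} .
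$$
Normalizing $f$ by means of \eqref{fUpper} gives (3).
\end{proof}

\begin{rem}
If only finitely many degrees $\ell$ occur in $f$, then $b_k\asymp n$ in
Lemma \ref{JacobiLemma}. The proof of (2) then gives
$n^{(d-2)/4}e^{-\gamma n}$, which is the bound in \cite{V} and \cite{GT}.
The logarithm in (3) enters only through the choice of $Y$, and it
disappears for any uniformly bounded sequence of normalized spherical
harmonics. See the preprint \cite{HWZZ} for recent work on such
sequences, which we have not used.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements and consequences}\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%

We first complete the list of Bargmann images of Gelfand-Shilov spaces.
Then we translate Theorem \ref{MainThm} into Hermite expansions.

\subsection{Gelfand-Shilov spaces without Gaussians}
The space $\mathcal S_t^s(\rr d)$ ($\Sigma_t^s(\rr d)$) consists of all
smooth $f$ with
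$|y^\beta\partial^\alpha f(y)|\lesssim h^{|\alpha+\beta|}\alpha!^s\beta!^t$
for some (every) $h>0$. The images are given in \cite{T} for
$s,t\ge\frac12$ ($s,t>\frac12$). Up to a Fourier transform, which
exchanges $s$ and $t$, the remaining cases with $s+t\ge1$ ($s+t>1$) are
covered by the following elementary result.

\begin{prop}
Let $0<s<\frac12$ and $s+t\ge1$ \textup(let $0<s\le\frac12$ and
$s+t>1$\textup). Then $\BV$ is a bijection from $\mathcal S_t^s(\rr d)$
\textup(from $\Sigma_t^s(\rr d)$\textup) onto the set of entire $F$ such
that
$$
|F(x+i\xi)|\lesssim
e^{\frac12(|x|^2-|\xi|^2)-r|x|^{1/t}+r^{-1}|\xi|^{1/(1-s)}}
$$
for some \textup(every\textup) $r>0$.
\end{prop}

\begin{proof}
By Taylor's formula and Cauchy's inequalities (see
\cite[Chapter IV]{GS}), the space in question is the space $X$ of entire
$f$ with
$$
|f(x+i\xi)|\lesssim e^{-r|x|^{1/t}+r^{-1}|\xi|^{1/(1-s)}}
$$
for some (every) $r>0$. Let
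$$
Tf(z)=\int f(z-y)e^{-|y|^2/2}dy,\qquad
T'f(z)=(2\pi)^{-d}\int f(z+iy)e^{-|y|^2/2}dy .
$$
Since $1/t<2$, $T$ maps $X$ into $X$. So does $T'$, because either
$1/(1-s)<2$, or $1/(1-s)=2$ and $r^{-1}$ may be taken arbitrarily small.
On the Fourier side, $T$ and $T'$ are multiplications by
$(2\pi)^{d/2}e^{-|\xi|^2/2}$ and by its reciprocal. For $T'$ this is seen
by shifting the contour. Hence $T$ is a bijection of $X$. The result
follows from $\BV f(z)=\pi^{-d/4}e^{\scal zz/2}\,Tf(\sqrt2z)$.
\end{proof}

\subsection{Table of optimal constants}
We measure the decay of the Hermite projections by
$$
\tau_s(f)=\limsup_{n\to\infty}\frac{\log\nm{P_nf}{L^2}}{n^{1/(2s)}}
\quad(s\text{ real}),\qquad
\tau_{\flat_\sigma}(f)=\limsup_{n\to\infty}
\frac{\log\big(n!^{1/(2\sigma)}\nm{P_nf}{L^2}\big)}n .
$$
The third column of Table \ref{Tab} follows from \eqref{Udef} and
Proposition \ref{Wprop}.

\begin{table}[ht]
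\footnotesize
\renewcommand{\arraystretch}{2}
\begin{tabular}{l||c|c|c}
 & $w_{s,r}(t)$ & $m_{s,r}(R)=\max_{|z|=R}U_{s,r}(z)$ & $T_{s,r}$\\
\hline
$s>\frac12$ & $rt^{1/s}$ & $\frac12R^2-rR^{1/s}$ & $-r$\\
$s=\frac12$ & $\frac12rt^2$ &
$\frac12\big(\frac{1-r}{1+r}\big)^{1/2}R^2$ &
$\frac14\log\frac{1-r}{1+r}$\\
$s=\flat_\sigma$ & $\frac12t^2-rt^\kappa$ &
$2^{-\kappa/2}rC_d(\kappa)R^\kappa$ &
$\frac1\kappa\log\big(2^{-\kappa/2}\kappa rC_d(\kappa)\big)$\\
$s<\frac12$ real & $\frac12t^2-r\omega_s(t)$ & $r\omega_s(R)$ &
$-2s\big(\frac{1-2s}r\big)^{\frac{1-2s}{2s}}$
\end{tabular}
\medskip
\caption{Decay of $f$ and $\widehat f$, optimal growth of $\BV f$, and
optimal decay of $P_nf$.}\label{Tab}
\end{table}

\begin{cor}\label{CorHermite}
For all $d$, $s$ and $r$ as in Theorem \ref{MainThm}, the maximum of
$\tau_s(f)$ over $f\in E_{s,r}(\rr d)$ is the number $T_{s,r}$ in Table
\ref{Tab}.
\end{cor}

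\begin{proof}
Let $F=\BV f$, $M(R)=\max_{|z|=R}|F(z)|$ and
$a_n=\nm{P_nf}{L^2}/\sqrt{n!}$. The homogeneous part $F_n$ satisfies
$|F_n(z)|\le a_n|z|^n$. Also, $\nm{F_n}{A^2}^2$ equals
$\frac{(n+d-1)!}{(d-1)!}$ times the mean of $|F_n|^2$ over the unit
sphere. Hence
\begin{equation}\label{Cauchy}
a_n\le(n+d)^{d/2}M(R)R^{-n},\qquad M(R)\le\sum_na_nR^n .
\end{equation}
We claim that
\begin{equation}\label{TypeEq}
M(R)\lesssim e^{m_{s,r}(R)+\ep\omega_s(R)}\ \text{ for every }\ep>0
\quad\Longleftrightarrow\quad\tau_s(f)\le T_{s,r} .
\end{equation}

For $s\le\frac12$ this is the classical computation of the type from the
Taylor coefficients. By \eqref{Cauchy},
$M(R)\le C_\delta\sup_na_n((1+\delta)R)^n$ for every $\delta>0$. So it is
enough to compute $\inf_Re^{m(R)}R^{-n}$. If $m(R)=\rho R^\kappa$ with
$0<\kappa\le2$, the infimum is $(e\kappa\rho/n)^{n/\kappa}$, and we use
Stirling's formula and $\frac1\kappa-\frac12=\frac1{2\sigma}$ (which is
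$0$ for $s=\frac12$). If $m=r\omega_s$ with real $s<\frac12$, the infimum
is $\exp((T_{s,r}+o(1))n^{1/(2s)})$, and $\log n!=o(n^{1/(2s)})$.

For $s>\frac12$, the implication from left to right follows by taking
$R=\sqrt n$ in \eqref{Cauchy}. For the converse, split the sum in
\eqref{Cauchy} at $n=(1-\delta)R^2$. The first part is
$O(e^{(1-c)R^2/2})$ for some $c=c(\delta)>0$. In the second part we use
$R^n/\sqrt{n!}\le e^{R^2/2}$, which gives the bound
$O\big(\exp(\frac12R^2-(r-\delta)((1-\delta)R^2)^{1/(2s)})\big)$. This
proves \eqref{TypeEq}.

By Theorem \ref{MainThm} (1) and \eqref{TypeEq}, $\tau_s\le T_{s,r}$ on
$E_{s,r}$. Take $f$ from Theorem \ref{MainThm} (2), with $z_0$ in a
direction where $U_{s,r}$ is maximal on spheres. If
$\tau_s(f)<T_{s,r}$, then \eqref{TypeEq}, applied with a nearby value of
$r$, gives $M(R)\lesssim e^{m_{s,r}(R)-\ep\omega_s(R)}$ for some $\ep>0$.
This contradicts the choice of $f$.
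\end{proof}

Each $U_{s,r}(z)$ lies between two of the functions $m_{s,r'}(|z|)$, and
each $m_{s,r}(|z|)$ lies between two of the functions $U_{s,r'}(z)$. So
Theorem \ref{MainThm} and \eqref{TypeEq} give
$\mathcal H_s=\bigcup_rE_{s,r}$ and $\mathcal H_{0,s}=\bigcap_rE_{s,r}$,
together with the descriptions of the Bargmann images of these spaces in
\cite{T}.

\end{document}
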